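\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\mo}{\mathsf m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Bubble towers in general domains]{Morse index and uniqueness of sign-changing bubble towers of unbounded height in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lane--Emden problem
\[
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
in a smooth bounded domain of $\R^N$, $N\ge3$, for $p<p_S=\frac{N+2}{N-2}$. In every such domain we find a solution with $m$ nested nodal regions as soon as $m(p_S-p)$ is small. If the Robin function is a Morse function, we determine all almost radial solutions in this range. Up to the sign there is exactly one for each critical point $x_0$. It is nondegenerate, and its Morse index is
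\[
m+N(m-1)+\operatorname{ind}(x_0).
\]
We also obtain existence, local uniqueness and the index for several interacting towers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain. This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}-\Delta u=|u|^{p-1}u&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
\qquad 1<p<p_S=\frac{N+2}{N-2}.
\end{equation}
The \emph{Morse index} $\mo(u)$ of a solution counts, with multiplicity, the negative Dirichlet eigenvalues of $L_u=-\Delta-p|u|^{p-1}$. The solution is \emph{nondegenerate} if $L_u$ has no kernel.

In a ball, \eqref{P} has one pair of radial solutions $\pm u$ with any given number $m$ of nodal regions. De Marchis, Ianni and Pacella \cite{DIP} proved that, for fixed $m$ and $p$ close to $p_S$,
\begin{equation}\label{ball}
\mo(u)=m+N(m-1).
\end{equation}
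These solutions are \emph{bubble towers}: $m$ bubbles of alternating signs concentrate at one point, at different scales. For fixed $m$, towers were constructed in symmetric domains by Pistoia and Weth \cite{PW} and in general domains by Musso and Pistoia \cite{MuP}. The proof of \eqref{ball} separates variables and does not apply to them.

We show that neither the symmetry nor a bound on $m$ is needed. Write the Green function of $\Omega$ as $G(x,y)=\Gamma(x-y)-H(x,y)$, where $\Gamma=c_N|x|^{2-N}$ is the fundamental solution. Let $\mathcal R(x)=H(x,x)$ be the Robin function.

\begin{theorem}\label{T1}
For every $\Omega$ there is $\delta_0>0$ with the following property. If $m\ge1$ and $m(p_S-p)\le\delta_0$, then \eqref{P} has a solution $u$ with exactly $m$ nodal regions, separated by $m-1$ nested closed hypersurfaces, and
\[
m+N(m-1)\le\mo(u)\le m+Nm .
\]
\end{theorem}

Set $\alpha=\frac2{p-1}$. We call $u$ \emph{$\delta$-radial} if there is $a\in\Omega$ such that, with $d=\dist(a,\partial\Omega)$,
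\[
\osc_{\partial B_\rho(a)}u\le\delta\rho^{-\alpha}\ \text{ for }\rho\le d,\qquad
|u(x)|\le\delta|x-a|^{-\alpha}\ \text{ in }\Omega\setminus B_d(a).
\]
This condition is scale invariant. It prescribes no energy bound, profile, concentration point or concentration rate.

\begin{theorem}\label{T2}
Assume that $\mathcal R$ has finitely many critical points, all nondegenerate. There are $\delta,\delta_0>0$ such that, whenever $m(p_S-p)\le\delta_0$, the $\delta$-radial solutions of \eqref{P} with $m$ nodal regions form exactly one pair $\pm u_{x_0}$ for each critical point $x_0$ of $\mathcal R$. They are nondegenerate, and
\begin{equation}\label{formula}
\mo(u_{x_0})=m+N(m-1)+\operatorname{ind}(x_0),
\end{equation}
where $\operatorname{ind}(x_0)$ is the number of negative eigenvalues of $D^2\mathcal R(x_0)$.
\end{theorem}

Some comments are in order. The assumption on $\mathcal R$ holds for generic domains \cite{MiP}. In a ball $\mathcal R$ has a single critical point, a nondegenerate minimum. There Theorem \ref{T2} contains \eqref{ball}, and it also says that almost radial solutions are radial. In general, \eqref{formula} shows that each bubble placed inside a tower adds exactly $N+1$ to the index, while the domain contributes only the last term.

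The results are perturbative, in the single parameter $m(p_S-p)$. Uniqueness is claimed only among almost radial solutions. Some such restriction is necessary: already for $m=2$ there are solutions concentrating at two distinct points \cite{BMP}.

\medskip

Both theorems come from a result on several towers. Put
\[
\nu=\tfrac{N-2}2,\qquad \ep=\alpha-\nu,\qquad
\Phi(t)=\Phi_*(2\cosh t)^{-\nu},\qquad \Phi_*=(N(N-2))^{\nu/2},
\]
and $I=\int_\R\Phi'^2$, $\kappa=I/(\nu^2c_N)$. Note that $p_S-p=2\ep/(\alpha\nu)$. The \emph{height} of $u$ in $B_R(a)$ is the largest number of radii $\rho_1<\rho_2<\dots\le R$ at which the spherical means of $|x-a|^\alpha u$ alternate in sign and exceed $\Phi(0)/2$ in modulus.

Fix $k\ge1$ and $\theta_1,\dots,\theta_k>0$. Let $\mathcal X$ be the set of $\xi=(q,x)$ with $q_i\in\R\setminus\{0\}$ and distinct points $x_i\in\Omega$. Define
\[
z_\xi=\sum_iq_iG(\cdot,x_i),\qquad
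\Psi(\xi)=\frac12\sum_iq_i^2\mathcal R(x_i)-\sum_{i<j}q_iq_jG(x_i,x_j)-\sum_i\theta_i\log|q_i| .
\]
Consider exponents $p_n\to p_S$ and integers $m_{i,n}\ge1$ such that
\begin{equation}\label{regime}
m_n:=\sum_im_{i,n},\qquad \frac{m_{i,n}}{m_n}\to\theta_i,\qquad A_n:=(\kappa m_n\ep_n)^{1/2}\to0 .
\end{equation}
Solutions $u_n$ of \eqref{P} with $p=p_n$ are \emph{of type $\xi$} if:
\begin{itemize}
\item[(a)] $u_n/A_n\to z_\xi$ locally uniformly in $\overline\Omega\setminus\{x_1,\dots,x_k\}$;
\item[(b)] for some $R>0$ and $a_{i,n}\to x_i$, $u_n$ has height $m_{i,n}$ in $B_R(a_{i,n})$, and $\sup_{\rho\le R}\rho^\alpha\osc_{\partial B_\rho(a_{i,n})}u_n\to0$.
\end{itemize}

\begin{theorem}\label{T3}
Assume \eqref{regime}.
\begin{itemize}
\item[(i)] If there are solutions of type $\xi$, then $\nabla\Psi(\xi)=0$.
\item[(ii)] Let $\xi$ be a nondegenerate critical point of $\Psi$, of index $\iota$. Then there is a sequence $u_n$ of type $\xi$, and any two such sequences coincide for large $n$. For large $n$, $u_n$ is nondegenerate and
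\[
\mo(u_n)=m_n+N(m_n-k)+\iota .
\]
\item[(iii)] Let $k=1$, or let $k=2$ and restrict $\Psi$ to $\{q_1q_2<0\}$. In every domain there are, along a subsequence, solutions $u_n$ whose type $\xi$ is a minimum point of $\Psi$, with
\[
0\le\mo(u_n)-m_n-N(m_n-k)\le\dim\ker D^2\Psi(\xi).
\]
\end{itemize}
\end{theorem}

For positive solutions, where all heights equal one, the correspondence with critical points and the index $k+\iota$ go back to Bahri, Li and Rey \cite{BLR}; see also \cite{GP,CKL}. Theorem \ref{T3} extends this theory to sign-changing towers. The later index computations for towers that we know, such as \cite{AG} and, in the plane, \cite{ADI}, treat radial solutions with a fixed number of nodal regions. We are not aware of earlier uniqueness results or index formulas for nonradial towers in dimension $N\ge3$, or of constructions uniform in their height.

\medskip

Let us explain the method. The usual reduction has $N+1$ parameters for each bubble, and its constants depend on their number. We use $N+1$ parameters for each \emph{tower}. The key fact is Proposition \ref{growth}. If two towers have the same value and gradient at the centre, then their difference, measured relative to the towers themselves, decays towards the centre like $|x|^{3/2}$, across all the bubbles. The same holds for the linearized equation. So the inner bubbles are determined by the outermost one. Up to negligible terms, a tower responds to perturbations only through dilations and translations, and we can deform it to a radial tower without changing its index in a small ball.

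Several tools are classical. Emden--Fowler variables were applied to radial towers in \cite{dPDM,CdP}. Pohozaev invariants, weighted estimates on cylinders and the matching of Cauchy data come from the study of the singular Yamabe problem \cite{KMPS,MaP}. The use of local Pohozaev identities to prove uniqueness goes back to \cite{Gl}. Apart from the existence of radial solutions, the proofs rely only on standard elliptic and ODE theory.

Section \ref{S2} describes almost radial solutions, and Section \ref{S3} contains the growth estimate. Section \ref{S4} deals with the limit problem. Existence, uniqueness and the index are treated in Sections \ref{S5}, \ref{S6} and \ref{S7}. The theorems are proved in Section \ref{S8}.

\section{Asymptotic analysis of almost radial solutions}\label{S2}

We work with sequences and usually omit $n$. Statements hold for large $n$, limits may be taken along subsequences, and $c,C>0$ do not depend on $n$. We write $f(s)=|s|^{p-1}s$, $F(s)=|s|^{p+1}/(p+1)$, and $\langle\cdot\rangle$ for the mean over $S^{N-1}$.

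Let $-\Delta u=f(u)$ in a ball centred at $0$. Then $v(t,\omega)=e^{\alpha t}u(e^t\omega)$ solves
\begin{equation}\label{cyl}
\mathcal Lv:=v_{tt}-2\ep v_t+\Delta_\omega v-(\nu^2-\ep^2)v=-f(v).
\end{equation}
The Pohozaev identities read
\begin{gather}
E(t):=\big\langle\tfrac12v_t^2-\tfrac12|\nabla_\omega v|^2-\tfrac12(\nu^2-\ep^2)v^2+F(v)\big\rangle
=2\ep\int_{-\infty}^t\langle v_t^2\rangle,\label{poh1}\\
P(\rho):=\int_{\partial B_\rho}\big(\tfrac12|\nabla u|^2-F(u)\big)\omega-u_r\nabla u=0 .\label{poh2}
\end{gather}
If $g$ is harmonic near $0$, the quadratic parts of $E$ and $P$, evaluated with $\ep=0$ on $q\Gamma+g$, are
\begin{equation}\label{pohlim}
-2\nu^2c_N\,q\,g(0)\qquad\text{and}\qquad q\nabla g(0).
\end{equation}
The zero energy solutions of $V''-\nu^2V+|V|^{p_S-1}V=0$ are $0$ and the translates of $\pm\Phi$. Moreover $\Phi(0)^{p_S-1}=N(N-2)/4$.

\begin{lemma}\label{barrier}
There is $b_0>0$ such that the following holds for small $\ep$. Let $v$ solve \eqref{cyl} in an open set $O\subset(t_-,t_+)\times S^{N-1}$. Suppose that $|v|\le b_0$ in $O$, $|v|\le b_\pm\le b_0$ at $t=t_\pm$, and $v=0$ on the rest of $\partial O$. Then
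\[
|v|\le C\big(b_-e^{(\ep-\nu)(t-t_-)}+b_+e^{(\ep+\nu)(t-t_+)}\big).
\]
One may take $t_-=-\infty$ and $b_-=0$ if $v\to0$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Fix $\beta<\nu$ with $p_S\beta>\nu$. For small $b_0$, the operator $\mathcal L+|v|^{p-1}$ has a negative zero order coefficient, and $b_-e^{-\beta(t-t_-)}+b_+e^{\beta(t-t_+)}$ is a supersolution. Hence
$|f(v)|\le C(b_-e^{-p\beta(t-t_-)}+b_+e^{p\beta(t-t_+)})$.
Now apply the maximum principle for $\mathcal L$, with a multiple of
\[
b_-\big(2e^{(\ep-\nu)(t-t_-)}-e^{-p\beta(t-t_-)}\big)+b_+\big(2e^{(\ep+\nu)(t-t_+)}-e^{p\beta(t-t_+)}\big)
\]
as a barrier.
\end{proof}

We call a sequence of solutions of $-\Delta u=f(u)$ in $B_R$, $R=R_n$, a \emph{tower} if its height $h$ is at least $1$ and, for some $\delta=\delta_n\to0$,
\begin{equation}\label{tower}
\osc_\omega v(t,\cdot)\le\delta\ \ (t\le\log R),\qquad |v(\log R,\cdot)|\le\delta,\qquad h\ep\le\delta .
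\end{equation}

\begin{proposition}\label{structure}
For a tower there are $T_1<\dots<T_h$, with $\log R-T_h\to\infty$, and alternating signs $\sigma_j$ with the following properties, uniformly in $j$. Put $e(t)=\exp(-\nu\min_j|t-T_j|)$.
\begin{itemize}
\item[(i)] $\sup|u|\le Ce^{-\alpha T_1}$, and $e^{\alpha T_1}u(e^{T_1}x)\to\sigma_1\Phi_*(1+|x|^2)^{-\nu}$ in $C^2_{loc}(\R^N)$.
\item[(ii)] $v(T_j+\cdot)\to\sigma_j\Phi$ in $C^1_{loc}$, and $|v|+|\nabla v|\le Ce(t)$ for $t\le T_h+1$. For $j<h$,
\begin{equation}\label{length}
e^{-\nu(T_{j+1}-T_j)}=(1+o(1))\frac{I}{\nu^2\Phi_*^2}\,j\ep,
\end{equation}
and on $[T_j,T_{j+1}]$ we have, in the $C^1$ sense,
\[
v=\sigma_j\Phi(t-T_j)+\sigma_{j+1}\Phi(t-T_{j+1})+o(e(t)).
\]
\item[(iii)] Let $R$ be fixed, $\mu=e^{\nu T_h}$ and $b=\max_{\partial B_R}|u|$. Then $\ep T_h\to0$, and $u/(\mu+b)\to q\Gamma+g$ in $C^2_{loc}(B_R\setminus\{0\})$, where $g$ is harmonic in $B_R$ and
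\[
c_Nq=\sigma_h\Phi_*\lim\frac\mu{\mu+b},\qquad \frac{\kappa h\ep}{(\mu+b)^2}\to-qg(0),\qquad q\nabla g(0)=0.
\]
\item[(iv)] Suppose in addition that $b\le CA$ and $\kappa h\ep/A^2\to\theta>0$, for some $A=A_n$. Then $cA\le\mu\le CA$, and $|v|+|\nabla v|\le Ce(t)$ for $t\le\log R-1$. Moreover
\[
u/A\to q\Gamma+g,\qquad qg(0)=-\theta,\qquad\nabla g(0)=0,\qquad c_Nq=\sigma_h\Phi_*\lim\mu/A .
\]
If $q\Gamma+g$ has no zero in $\overline{B_r}\setminus\{0\}$, $r<R$, then the nodal set of $u$ in $B_r$ consists of $h-1$ disjoint radial graphs over $S^{N-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
By scaling we may assume $R=1$. Let $\bar v=\langle v\rangle$ and
$t^\circ=\sup\{t\le-1:E(t)\le\sqrt\delta\}$. By \eqref{poh1}, $E$ is nonnegative and nondecreasing.

\emph{STEP 1. Local limits.} Let $t_n\le t^\circ$, and suppose that $|\bar v|\le\Phi(0)+1$ for $t\le t_n$. The equation $\mathcal L\bar v=-\langle f(v)\rangle$ shows that $\bar v'(t_n)$ is bounded. Since $|v-\bar v|\le\delta$, continuous dependence for ODEs shows that $\bar v(t_n+\cdot)$ converges in $C^2$ on bounded intervals, up to $t=0$, to a solution $V$ of the limit ODE. By interior estimates $v(t_n+\cdot)\to V$ in $C^1_{loc}$ away from $t=0$. The energy of $V$ is $\lim E(t_n)=0$, so $V$ is $0$ or a translate of $\pm\Phi$. In particular $|\bar v|$ does not reach $\Phi(0)+1$ on $(-\infty,t^\circ]$, and the conclusion holds for all $t_n\le t^\circ$.

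\emph{STEP 2. Decay between the bubbles.} Let $T_1<\dots<T_J$ be the zeros of $\bar v'$ in $(-\infty,t^\circ]$ at which $|\bar v|>\Phi(0)/2$. Let $\sigma_j$ be the sign of $\bar v(T_j)$, and $S=\{T_1,\dots,T_J,t^\circ\}$. By Step 1, $v(T_j+\cdot)\to\sigma_j\Phi$ and $T_{j+1}-T_j\to\infty$. Also, there is $L$ such that $|v|\le b_0$ when $t\le t^\circ$ and $\dist(t,S)\ge L$. Lemma \ref{barrier} and interior estimates give
\[
|v|+|\nabla v|\le Ce^{-(\nu-\ep)\dist(t,S)}\qquad(t\le t^\circ).
\]
Therefore $E(t^\circ)\le C(J+1)\ep$ by \eqref{poh1}. If $t$ lies between the $j$-th and the $(j+1)$-th point of $S$, and $\dist(t,S)\to\infty$, then
\begin{equation}\label{Ej}
E(t)=(2I+o(1))\,j\ep .
\end{equation}
Comparing the last two displays at the midpoint of $[T_j,T_{j+1}]$, we get $T_{j+1}-T_j\le C|\log\ep|$. So the factors $e^{\ep t}$ are harmless, and $|v|+|\nabla v|\le Ce(t)$ on these intervals.

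\emph{STEP 3. The signs alternate.} Take $t_n\in[T_j,T_{j+1}]$ with $\dist(t_n,S)\to\infty$. Then $v(t_n+\cdot)/e(t_n)$ converges to a solution of $V_{tt}+\Delta_\omega V=\nu^2V$ bounded by $C\cosh\nu t$, hence to $c_-e^{-\nu t}+c_+e^{\nu t}$. We have
\begin{equation}\label{coef}
\frac d{dt}\Big[e^{(\nu-\ep)(t-T_j)}\big(\bar v'-(\nu+\ep)\bar v\big)\Big]=-e^{(\nu-\ep)(t-T_j)}\langle f(v)\rangle .
\end{equation}
Suppose that $t_n$ lies in the first half of the interval. Integrating from $T_j+L$ to $t_n$, the right-hand side contributes $O(e^{-cL})$. Letting $n\to\infty$ and then $L\to\infty$, we find $c_-=\sigma_j\Phi_*$. If moreover the distance of $t_n$ from the midpoint diverges, the limit is $O(e^{-\nu t})$, so $c_+=0$. The second half is symmetric. This proves the expansion in (ii).

At the midpoint, $E/e^2\to-2\nu^2\sigma_j\sigma_{j+1}\Phi_*^2$. Since $E\ge0$, the signs alternate, and \eqref{Ej} gives \eqref{length}. Hence $J\le h$ and $E(t^\circ)\le C\delta$, which forces $t^\circ=-1$. The limit in Step 1 with $t_n=-1$ vanishes at the endpoint by \eqref{tower}, so it is zero. Thus $T_J\to-\infty$ and $J=h$.

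For $t\le T_1$, Lemma \ref{barrier} gives $|v|\le Ce^{\alpha(t-T_1)}$. This yields (i) and completes (ii).

\emph{STEP 4. The outer region.} On $[T_h,0]$, Lemma \ref{barrier} gives
\[
|v|\le C\big(e^{(\ep-\nu)(t-T_h)}+be^{(\ep+\nu)t}\big).
\]
With \eqref{Ej} at $T_h/2$, this implies $|T_h|\le C|\log\ep|$. So $|u|\le C(\mu|x|^{2-N}+b)$ for $|x|\ge e^{T_h}$, and the limit in (iii) exists. Integrating \eqref{coef} identifies $q$; the extra error is $O(b^p/(\mu+b))=o(1)$. The other two relations follow from \eqref{Ej}, \eqref{poh2} and \eqref{pohlim}.

Under the assumptions of (iv), part (iii) gives $\mu+b\ge cA$. If $\mu/A\to0$, then $q=0$ while $qg(0)\ne0$, which is absurd. If $\mu/A\to\infty$, the limit in (iii) vanishes on $\partial B_1$. Then $-qg(0)=c_Nq^2>0$, while $h\ep/\mu^2\to0$, which is again absurd. The bounds and limits in (iv) follow.

Finally, as in Step 3, $v/e\to\sigma_h\Phi_*$ when $t-T_h\to\infty$ and $t\to-\infty$. Together with (i) and (ii), this shows that $u$ vanishes in $B_r$ only near the midpoints of the intervals $[T_j,T_{j+1}]$. There $v_t\ne0$.
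\end{proof}

\begin{remark}\label{centre}\rm
By (i), $u$ has a nondegenerate critical point $a=o(e^{T_1})$. In $B_{R/2}$ we have $|\nabla u|\le C(|x|+e^{T_1})^{-\alpha-1}$. Hence $u$ is also a tower in $B_{R/3}(a)$, of the same height. We may therefore assume that the centre is this critical point.

The functions
\begin{equation}\label{jacobi}
J_{\lambda,d}=\lambda\big(\alpha u+(x-a)\cdot\nabla u\big)-d\cdot\nabla u,\qquad(\lambda,d)\in\R\times\R^N,
\end{equation}
solve $L_uJ_{\lambda,d}=0$. Their value and gradient at $a$ are $\lambda\alpha u(a)$ and $-D^2u(a)d$, so both can be prescribed arbitrarily.
\end{remark}

\begin{remark}\label{radial}\rm
Let $u^h$ be a radial Dirichlet solution in $B_1$ with $h$ nodal regions, and let $h\ep\to0$. At a critical point of $v$, the inequality $E>0$ gives $|v|\ge\Phi(0)-o(1)$. Hence $u^h$ is a tower of height $h$, and $T_1,\dots,T_h$ are the only zeros of $v'$. If $\kappa h\ep/A^2\to\theta>0$, then $u^h/A\to q(\Gamma-c_N)$, with $c_Nq^2=\theta$.
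\end{remark}

\section{A growth estimate}\label{S3}

Let $u,\tilde u$ be towers centred at $0$, with the same exponent and height but possibly different radii. We say that $w$ is \emph{aligned} if $w(0)=0$, $\nabla w(0)=0$, and one of the following holds:
\begin{itemize}
\item $w=u-\tilde u$;
\item $\tilde u=u$, and $L_uw=0$ in a ball centred at $0$.
\end{itemize}
Put $W=e^{\alpha t}w$ and $Y=(v+\tilde v)/2$. In both cases $\sigma_j=\tilde\sigma_j$, and
\[
\mathcal LW+\Big(\int_0^1f'(\tilde v+\tau(v-\tilde v))\,d\tau\Big)W=0 .
\]
Subtracting the Pohozaev identities, or linearizing them, we get
\begin{equation}\label{bil}
\mathcal E(t):=\big\langle Y_tW_t-\nabla_\omega Y\cdot\nabla_\omega W-(\nu^2-\ep^2)YW+f_*W\big\rangle
=4\ep\int_{-\infty}^t\langle Y_tW_t\rangle,
\end{equation}
where $f_*=\int_0^1f(\tilde v+\tau(v-\tilde v))\,d\tau$. We also get the analogous bilinear version of \eqref{poh2}, whose right-hand side is zero.

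\begin{lemma}\label{key}
Let $w$ be aligned and defined for $t\le t^*$. Assume that either $t^*$ is one of the $T_j$, or both towers satisfy the assumptions of Proposition \ref{structure}(iv) in the same ball $B_R$ and $t^*\le\log R-1$ is fixed. Assume also that $|T_j-\tilde T_j|\le1$ whenever $T_j\le t^*$. Then there is $L$, independent of $n$, such that
\[
K:=\max_{t\le t^*}\frac{|W(t,\omega)|}{e(t)e^{3t/2}}
\]
is attained in $[t^*-L,t^*]$.
\end{lemma}

\begin{proof}
The maximum exists because $w=O(|x|^2)$. Suppose that $K>0$ is attained at $t_n$, with $t^*-t_n\to\infty$. Then
\[
\frac{W(t_n+\cdot)}{Ke(t_n)e^{3t_n/2}}\to W_\infty\not\equiv0\qquad\text{in }C^1_{loc}(\R\times S^{N-1}).
\]
We distinguish three cases.

\emph{CASE 1. $t_n-T_j$ is bounded for some $j=j_n$.} The components of $W_\infty$ on the spherical harmonics of degree $\ell$ solve
\[
y''=\big((\nu+\ell)^2-\mathcal V(t)\big)y,\qquad |y|\le Ce^{3t/2-\nu|t|},
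\]
where $0\le\mathcal V\le N(N+2)/4$ and $\mathcal V=O(e^{-2|t|})$. For $\ell=0,1$, $y$ decays at $-\infty$ faster than $e^{(\nu+\ell)t}$, so $y=0$. For $\ell\ge2$ we have $(\nu+\ell)^2>\mathcal V$. So, if $y\not\equiv0$, then $|y|$ is increasing and must grow like $e^{(\nu+\ell)t}$ at $+\infty$. This violates the bound. Thus $W_\infty=0$, a contradiction.

In the remaining cases the potential tends to zero. Then $W_\infty$ is a sum of modes $e^{\pm(\nu+\ell)t}$ times spherical harmonics of degree $\ell$.

\emph{CASE 2. The distance of $t_n$ from the $T_j$ and from their midpoints diverges.} Then $|W_\infty|\le e^{\beta t}$ on the whole cylinder, with $\beta=\frac32+\nu$ or $\beta=\frac32-\nu$. Neither number has the form $\pm(\nu+\ell)$, so $W_\infty=0$.

\emph{CASE 3. $t_n-\frac12(T_j+T_{j+1})$ is bounded.} Now $|W_\infty|\le Ce^{3t/2}\cosh\nu t$. Only the growing modes with $\ell\le1$ are admissible, so $W_\infty=|x|^\nu w_\infty(x)$ with $w_\infty$ affine, where $x=e^t\omega$. By Proposition \ref{structure}(ii),
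\[
Y(t_n+\cdot)/e(t_n)\to|x|^\nu(q\Gamma+\mathrm{const}),\qquad q\ne0 .
\]
Interior estimates give $|\nabla W|\le CKe(t)e^{3t/2}$ for $t\le t^*-1$. Hence, by \eqref{bil},
\begin{equation}\label{small}
\begin{aligned}
\frac{|\mathcal E(t_n)|}{Ke(t_n)^2e^{3t_n/2}}
&\le\frac{C\ep}{e(t_n)^2}\int_{-\infty}^{t_n}e(t)^2e^{3(t-t_n)/2}\,dt\\
&\le C\ep\,(1+t_n-T_j)\Big(1+\frac{e^{-3(t_n-T_j)/2}}{e(t_n)^2}\Big)\to0 .
\end{aligned}
\end{equation}
Here we used that $e(t_n)^2\ge c\ep$ and $t_n-T_j\le C|\log\ep|$, by \eqref{length}, and that $t_n-T_j\to\infty$. The terms containing $f_*$ disappear in the limit. So the two bilinear identities and \eqref{pohlim} give $qw_\infty(0)=0$ and $q\nabla w_\infty(0)=0$. Again $W_\infty=0$.
\end{proof}

\begin{proposition}\label{growth}
Let $w$ be aligned.
\begin{itemize}
\item[(i)] $\max_j|T_j-\tilde T_j|\to0$.
\item[(ii)] Let both towers satisfy the assumptions of Proposition \ref{structure}(iv) in $B_R$, and let $w$ be defined in $\overline{B_r}$ for a fixed $r\le R/3$. There are $r'\in(0,r)$ and $C$ such that
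\begin{equation}\label{est}
|x|^\alpha|w(x)|\le C\,\frac{\|w\|_*}A\,e(\log|x|)\,|x|^{3/2}\quad\text{in }B_r,\qquad
\|w\|_*:=\max_{r'\le|x|\le r}|w| .
\end{equation}
If $\|w\|_*\le C\Lambda_n$, then $w/\Lambda_n$ converges in $C^1_{loc}(B_r\setminus\{0\})$ to a function $w_\infty$ that is harmonic in $B_r$ and satisfies
\[
w_\infty(0)=0,\qquad\nabla w_\infty(0)=0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Since $u(0)=\tilde u(0)$, we have $T_1-\tilde T_1\to0$. Fix $\eta\in(0,1)$, and suppose that there is a first index $j$ with $|T_j-\tilde T_j|>\eta$. By \eqref{length}, $\tilde T_j-T_j\to\tau=\pm\eta$. As $W$ is bounded, Lemma \ref{key} with $t^*=T_j$ gives $|W|\le Ce(t)e^{3(t-T_j)/2}$ for $t\le T_j$. In the limit,
\[
\Phi(t)-\Phi(t-\tau)=O(e^{(\nu+3/2)t})\qquad\text{as }t\to-\infty,
\]
which is false.

(ii) Estimate \eqref{est} is Lemma \ref{key} with $t^*=\log r$. It gives $|w_\infty|\le C|x|^{3/2+2-N}$, so the singularity at $0$ is removable. The computation \eqref{small} applies at the fixed point $t^*-2$, with $j=h$, because $\mu^2\ge c\ep$ and $\ep T_h\to0$. The limit of $(u+\tilde u)/2A$ has a nonzero singular part. We conclude as in Case 3.
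\end{proof}

\section{The limit problem}\label{S4}

The \emph{jet} of a function at a point is the vector formed by its value and its gradient. For $\xi=(q,x)\in\mathcal X$, write $z_\xi=q_i\Gamma(\cdot-x_i)+g_i$ near $x_i$. Let $D$ be the block diagonal matrix with blocks $\diag(1,q_i\mathrm{Id}_N)$. Ordering the variables as $(q_1,x_1,\dots,q_k,x_k)$, we have
\begin{equation}\label{grad}
\nabla\Psi=Dy,\qquad y_i=\big(-g_i(x_i)-\theta_i/q_i,\ -\nabla g_i(x_i)\big).
\end{equation}
For $\zeta=(\zeta_i^0,\zeta_i')_{i\le k}\in(\R\times\R^N)^k$ set
\[
G_\zeta=\sum_i\zeta_i^0G(\cdot,x_i)+\zeta_i'\cdot\nabla_yG(\cdot,x_i).
\]
Its singular part at $x_i$ is $(\zeta_i^0\Gamma-\zeta_i'\cdot\nabla\Gamma)(\cdot-x_i)$. The jets of its regular parts are $-M\zeta$, for a symmetric matrix $M=M(\xi)$. The same construction in the union of the disjoint balls $B_r(x_i)$ gives functions $G^r_\zeta$ and the matrix $M_r$, whose blocks are
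\[
\diag\big(c_Nr^{2-N},\ |S^{N-1}|^{-1}r^{-N}\mathrm{Id}_N\big).
\]
For $s\in[0,1]$, let $B_s$ be the matrix with blocks $\diag(-\theta_i/q_i^2,\ sD^2g_i(x_i)/q_i)$.

\begin{lemma}\label{limit}
\begin{itemize}
\item[(i)] Let $z=q\Gamma+g$, with $g$ harmonic, $qg(0)=-\theta$ and $\nabla g(0)=0$. Then $\lambda(\nu z+x\cdot\nabla z)-d\cdot\nabla z$ has the singular part given by $\zeta=(-\nu\lambda q,qd)$. Its regular part has jet $-\diag(-\theta/q^2,D^2g(0)/q)\,\zeta$.
\item[(ii)] At a critical point of $\Psi$ we have $D^2\Psi=D(M-B_1)D$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $x\cdot\nabla\Gamma=-2\nu\Gamma$. For (ii), the derivative of $z_\xi$ in the direction $\dot\xi$ is $G_\zeta$, with $\zeta=D\dot\xi$. Since $\nabla g_i(x_i)=0$, the derivative of $y_i$ is
\[
(M\zeta)_i+\big(\theta_i\dot q_i/q_i^2,\ -D^2g_i(x_i)\dot x_i\big)=\big((M-B_1)\zeta\big)_i .
\]
As $y=0$, the claim follows from \eqref{grad}.
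\end{proof}

\section{Existence}\label{S5}

Assume \eqref{regime}. Let $\mathcal K\subset\mathcal X$ be the compact closure of a smooth connected open set. We denote its points by $\xi=(q,a)$. Define $\rho_i$ by $q_i^2c_N\rho_i^{2-N}=\theta_i$, and put
\[
U_i(x)=\pm\rho_i^{-\alpha}u^{m_i}\big((x-a_i)/\rho_i\big),
\]
where the sign in the outermost nodal region is that of $q_i$. By Remark \ref{radial},
\[
U_i/A\to q_i\Gamma(\cdot-a_i)-\theta_i/q_i .
\]

Let $r$ be so small that, on $\mathcal K$, the balls $B_{4r}(a_i)$ are disjoint and contained in $\Omega$, and $4r<\rho_i$. Take a smooth radial $\chi_0\ge0$, supported in $\{2r<|x|<3r\}$, with $\int\chi_0=1$. Set $\chi_l=x_l\chi_0/\int x_1^2\chi_0$ for $1\le l\le N$. Integration of a harmonic function against $(\chi_0,\dots,\chi_N)$ gives its jet at $0$. For $c\in\R^{k(N+1)}$ write
\[
c\cdot\chi=\sum_{i,l}c_{il}\chi_l(\cdot-a_i).
\]
The jets of the Green potential $G[c\cdot\chi]$ at the points $a_i$ are $M_\chi c$. Here $M_\chi+M$ is diagonal, with entries bounded below by a positive multiple of $r^{2-N}$. We fix $r$ so small that, on $\mathcal K$,
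\begin{equation}\label{posdef}
M_\chi>0,\qquad M_r-M>0,\qquad M_r-B_s>0\quad(0\le s\le1).
\end{equation}

Let $\eta$ be a radial cutoff function, equal to $1$ in $B_{2r}$ and supported in $B_{3r}$. Put
\[
u^0=\sum_i\eta(\cdot-a_i)U_i,\qquad S=-\Delta u^0-f(u^0).
\]
Then $S$ vanishes in the balls $B_{2r}(a_i)$, and $S/A$ converges uniformly to some $S_\infty$. For $s\in[0,1]$ we look for $(u,c)$ such that
\begin{equation}\label{Ps}
\begin{cases}
-\Delta u=f(u)+(1-s)S+A\,c\cdot\chi\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\\
u(a_i)=U_i(a_i),\quad\nabla u(a_i)=0\qquad(i=1,\dots,k).
\end{cases}
\end{equation}
The corresponding limit problem is
\begin{equation}\label{Ls}
\begin{cases}
-\Delta z=\sum_iq_i\delta_{a_i}+(1-s)S_\infty+c\cdot\chi\ \text{ in }\Omega,\qquad z=0\ \text{ on }\partial\Omega,\\
z=q_i\Gamma(\cdot-a_i)-\theta_i/q_i+O(|x-a_i|^2)\ \text{ near }a_i .
\end{cases}
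\end{equation}
Since $M_\chi$ is invertible, \eqref{Ls} has a unique solution $(z,c)$, which is affine in $s$. At $s=1$ it is
\begin{equation}\label{c}
z=z_\xi+G[c\cdot\chi],\qquad c=M_\chi^{-1}D^{-1}\nabla\Psi(\xi).
\end{equation}

\begin{proposition}\label{reduction}
For large $n$, problem \eqref{Ps} has a solution $(u_{\xi,s},c_{\xi,s})$ that depends continuously on $(\xi,s)\in\mathcal K\times[0,1]$ and equals $(u^0,0)$ at $s=0$. Along convergent sequences $(\xi_n,s_n)$, $u$ is a tower of height $m_i$ in $B_{2r}(a_i)$, and $(u/A,c)$ converges to the solution of \eqref{Ls}, locally in $C^1$ away from the poles. At $s=1$ the dependence on $\xi$ is $C^1$, and the $\xi$-derivatives converge in the same sense.
\end{proposition}

\begin{proof}
Let $\Lambda$ be larger than $1+|c|+\sup|z|$ for all solutions of \eqref{Ls}, the supremum being taken outside the balls $B_{2r}(a_i)$. We consider the solutions of \eqref{Ps} satisfying
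\begin{equation}\label{class}
\sup_{B_{2r}(a_i)}|x-a_i|^\alpha|u-U_i|\le A^{1/N}\ \ \forall i,\qquad
|c|+A^{-1}\sup_{\Omega\setminus\bigcup B_{2r}(a_i)}|u|\le\Lambda .
\end{equation}

\emph{STEP 1. For large $n$ the inequalities \eqref{class} are strict.} Take any sequence of such solutions. In $B_{2r}(a_i)$, $u$ is a tower of height $m_i$ to which Proposition \ref{structure}(iv) applies. The function $w=u-U_i$ is aligned, and $\|w\|_*\le CA$. By \eqref{est},
\[
|x-a_i|^\alpha|u-U_i|\le C\big(A+A^{3/(N-2)}\big)=o(A^{1/N}).
\]
Moreover $w/A$ tends to a harmonic function with zero jet. Hence $(u/A,c)$ converges to the solution of \eqref{Ls}, and the second inequality is strict as well.

\emph{STEP 2. For large $n$ the linearization of \eqref{Ps} is invertible.} It is Fredholm of index zero. Suppose that $(\varphi,c')\ne0$ satisfies $L_u\varphi=c'\cdot\chi$, where $\varphi$ vanishes on $\partial\Omega$ and has zero jet at each $a_i$. Apply Proposition \ref{growth}(ii) in the balls $B_{r/2}(a_i)$. By \eqref{est} we can normalize
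\[
|c'|+\sup_{\Omega\setminus\bigcup B_{r'}(a_i)}|\varphi|=1 .
\]
The limit of $\varphi$ has removable singularities and zero jets. It therefore equals $G[c'_\infty\cdot\chi]$, with $M_\chi c'_\infty=0$. Thus both limits vanish, which contradicts the normalization.

\emph{STEP 3. Continuation.} Fix a large $n$, and work in $C^{2,\beta}(\overline\Omega)$ with $\beta<\min\{1,p-1\}$. By Proposition \ref{structure}(i), $\sup|u|\le C\max_i|U_i(a_i)|$. So the set of quadruples $(\xi,s,u,c)$ satisfying \eqref{Ps} and \eqref{class} is compact. By Steps 1 and 2 and the implicit function theorem, it is a covering of $\mathcal K\times[0,1]$. The section $(u^0,0)$ over $s=0$ then extends by homotopy lifting. At $s=1$ it is $C^1$ in $\xi$.

\emph{STEP 4. Derivatives.} Let $\varphi$ and $\dot c$ be the derivatives of $u_{\xi,1}$ and $c_{\xi,1}$ in a unit direction $(\dot q,\dot a)$. Then
\[
L_u\varphi=A(\dot c\cdot\chi+c\cdot\dot\chi).
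\]
Differentiating the conditions at $a_i$ shows that $\varphi-J_{\lambda_i,\dot a_i}$ is aligned, with $\lambda_i=-\dot q_i/(\nu q_i)$. The argument of Step 2 shows that $\dot c$ and $\varphi/A$ remain bounded away from the poles. Indeed, otherwise we divide by their size, and the terms $J_{\lambda_i,\dot a_i}$ and $c\cdot\dot\chi$ drop out. By Proposition \ref{growth}(ii) and Lemma \ref{limit}(i), their limits solve the problem obtained by differentiating \eqref{Ls}. This problem has only one solution.
\end{proof}

\begin{proposition}\label{existence}
In the situations (ii) and (iii) of Theorem \ref{T3}, for a suitable $\mathcal K$ there are $\xi_n\to\xi$ such that $c_{\xi_n,1}=0$. Thus $u_{\xi_n,1}$ is a sequence of solutions of type $\xi$.
\end{proposition}

\begin{proof}
In case (ii), let $\mathcal K$ be a small ball around $\xi$. By \eqref{c}, $DM_\chi c_{\cdot,1}\to\nabla\Psi$ uniformly on $\mathcal K$, and Brouwer's degree gives the claim.

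In case (iii), the sublevel sets of $\Psi$ are compact. Indeed, $\mathcal R\ge c>0$, $\mathcal R\to\infty$ at $\partial\Omega$, and for $k=2$ the interaction term is $|q_1q_2|G(x_1,x_2)$. Let $\mathcal K$ be a component of a regular sublevel set that contains a minimum point. Put
\[
\mathcal I_n(\xi)=A^{-2}\int_\Omega\tfrac12|\nabla u_{\xi,1}|^2-F(u_{\xi,1}).
\]
By \eqref{Ps}, the derivative of $\mathcal I_n$ in a direction $\dot\xi$ is $\int(c\cdot\chi)\,\dot u/A$. By \eqref{c} and the symmetry of $G$, it converges uniformly to the derivative of
\[
\widetilde\Psi=\Psi+\tfrac12\int_\Omega\big|\nabla G[c\cdot\chi]\big|^2,\qquad c\text{ as in \eqref{c}}.
\]
We have $\widetilde\Psi\ge\Psi$, with equality at the critical points of $\Psi$. Hence $\mathcal I_n$ has an interior minimum point $\xi_n$, and $\xi_n$ tends to a minimum point $\xi$ of $\Psi$.

At $\xi_n$, the vector $c_{\xi_n,1}$ is orthogonal to the range of the map
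$\dot\xi\mapsto\big(\int\chi_l(\cdot-a_i)\,\dot u/A\big)_{i,l}$. This map converges to
\[
\dot\xi\mapsto M_\chi D\dot\xi+M'\dot c,\qquad \dot c=M_\chi^{-1}D^{-1}D^2\Psi(\xi)\dot\xi,
\]
where $M'>0$ is the matrix of the form $c\mapsto\int(c\cdot\chi)\,G[c\cdot\chi]$. If $\dot\xi$ is in the kernel, the scalar product with $\dot c$ gives
\[
\dot\xi\cdot D^2\Psi(\xi)\dot\xi+\dot c\cdot M'\dot c=0 .
\]
Since $D^2\Psi(\xi)\ge0$, we get $\dot c=0$, and then $\dot\xi=0$. So the map is invertible for large $n$, and $c_{\xi_n,1}=0$.
\end{proof}

\section{Local uniqueness}\label{S6}

\begin{proposition}\label{unique}
If $\xi$ is a nondegenerate critical point of $\Psi$, then two sequences $u,\tilde u$ of type $\xi$ coincide for large $n$.
\end{proposition}

\begin{proof}
Let $a_i,\tilde a_i$ be the centres given by Remark \ref{centre}. Both $u(a_i)$ and $\tilde u(\tilde a_i)$ have the sign of $(-1)^{m_i-1}q_i$. Define $\lambda_i$, $d_i$ and $\hat u_i$ by
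\[
e^{\alpha\lambda_i}=\frac{u(a_i)}{\tilde u(\tilde a_i)},\qquad d_i=a_i-\tilde a_i,\qquad
\hat u_i(x)=e^{\alpha\lambda_i}\tilde u\big(\tilde a_i+e^{\lambda_i}(x-a_i)\big).
\]
Then $\hat u_i$ is a tower centred at $a_i$, with parameters $\tilde T_j-\lambda_i$, and $w_i=u-\hat u_i$ is aligned. Proposition \ref{growth}(i) gives $T_{m_i}-\tilde T_{m_i}+\lambda_i\to0$. On the other hand, Proposition \ref{structure}(iv) gives $T_{m_i}-\tilde T_{m_i}\to0$. Hence $\lambda_i\to0$, and Proposition \ref{growth}(ii) applies to $w_i$ in a fixed ball.

Suppose that $u\ne\tilde u$ along a subsequence, and put
\[
\Lambda_n=A\sum_i(|\lambda_i|+|d_i|)+\sup_{\Omega\setminus\bigcup B_{r'/2}(x_i)}|u-\tilde u| .
\]
This number is positive by \eqref{est}. Let $(\lambda_i^\infty,d_i^\infty)$ be the limit of $A(\lambda_i,d_i)/\Lambda_n$. Since $\tilde u/A\to z_\xi$ in $C^1_{loc}$, in a punctured neighbourhood of $x_i$ we have
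\[
\frac{\hat u_i-\tilde u}{\Lambda_n}\to\lambda_i^\infty\big(\nu z_\xi+(x-x_i)\cdot\nabla z_\xi\big)-d_i^\infty\cdot\nabla z_\xi .
\]
In particular $\|w_i\|_*\le C\Lambda_n$, so $w_i/\Lambda_n$ tends to a harmonic function with zero jet.

Consequently $(u-\tilde u)/\Lambda_n$ converges, locally uniformly in $\overline\Omega\setminus\{x_1,\dots,x_k\}$, to a harmonic function that vanishes on $\partial\Omega$. By Lemma \ref{limit}(i) this function is $G_\zeta$, with $\zeta_i=(-\nu\lambda_i^\infty q_i,q_id_i^\infty)$, and the jets of its regular parts are $-B_1\zeta$. Thus $(M-B_1)\zeta=0$, and $\zeta=0$ by Lemma \ref{limit}(ii). This contradicts the definition of $\Lambda_n$.
\end{proof}

\section{Computation of the Morse index}\label{S7}

Let $\xi_n\to\xi$ be as in Proposition \ref{existence}, and let $\mathcal B_i=B_r(a_i)$. We first study the linearized equation in one of these balls, along the deformation $u_{\xi_n,s}$. In the next lemma $M_r$ and $B_s$ denote the $i$-th blocks.

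\begin{lemma}\label{inner}
Let $u=u_{\xi_n,s_n}$ with $s_n\to s$. For large $n$, $L_u$ has no Dirichlet kernel in $\mathcal B_i$. Let $\psi\in H^1(\mathcal B_i)$ be harmonic, with jet $\gamma$ at $a_i$. If $L_u\varphi=0$ and $\varphi-\psi\in H^1_0(\mathcal B_i)$, then, uniformly in $\psi$,
\[
\int_{\partial\mathcal B_i}\psi\,\partial_r(\varphi-\psi)=-\gamma\cdot(M_r-B_s)^{-1}\gamma+o\big(\|\psi\|_{H^1}^2\big).
\]
\end{lemma}

\begin{proof}
Translate $a_i$ to $0$. Consider a sequence of pairs $(\varphi,\psi)\ne0$ as in the statement, allowing $\psi=0$. By Remark \ref{centre}, $\varphi=J_{\lambda,d}+w$ with $w$ aligned. Apply Proposition \ref{growth}(ii) in $B_{r/2}$, and normalize
\[
\|\psi\|_{H^1}+A(|\lambda|+|d|)+\max_{r'\le|x|\le r/2}|\varphi|=1 .
\]
Then $\varphi$ is locally bounded in $\overline{B_{r/2}}\setminus\{0\}$. In the annulus $\{r/2<|x|<r\}$ we have $f'(u)\to0$ uniformly. So $\varphi-\psi$ is bounded in $L^2$ there, and in $H^2$ near $\partial B_r$. It follows that $\varphi-\psi$ converges in $C^1_{loc}(B_r\setminus\{0\})$, and that its normal derivative converges in $L^2(\partial B_r)$.

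Since $\nabla\Psi(\xi)=0$ and the solution of \eqref{Ls} is affine in $s$, the limit of $u/A$ in $B_r$ is
\[
q_i\Gamma+sg_i-(1-s)\theta_i/q_i .
\]
By Lemma \ref{limit}(i), the limit of $\varphi$ has the singular part given by $\zeta=\lim A(-\nu\lambda q_i,q_id)$, and its regular part has jet $-B_s\zeta$. The limit of $\varphi-\psi$ vanishes on $\partial B_r$, so it is $G^r_\zeta$. Comparing the jets, we obtain
\[
(M_r-B_s)\zeta=\lim\gamma .
\]

If $\|\psi\|_{H^1}\to0$, then $\zeta=0$ by \eqref{posdef}, and every term in the normalization tends to $0$. This is impossible. Hence there is no kernel, and $\|\psi\|_{H^1}\ge c$. Finally, Poisson's formula gives $\int_{\partial B_r}\psi\,\partial_rG^r_\zeta=-\zeta\cdot\gamma$, which proves the expansion.
\end{proof}

\begin{lemma}\label{innerindex}
For $u=u_{\xi_n,1}$, the operator $L_u$ has $m_i+N(m_i-1)$ negative Dirichlet eigenvalues in $\mathcal B_i$.
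\end{lemma}

\begin{proof}
By Lemma \ref{inner}, this number does not change along $u_{\xi_n,s}$, $0\le s\le1$. So we may compute it for the radial function $U=U_i$, by separating variables. For spherical harmonics of degree $\ell$, Sturm's theorem reduces the count to the number of zeros in $(0,r)$ of the regular solution.

For $\ell=0$ this solution is $\alpha U+\rho U'=\rho^{-\alpha}v'(\log\rho)$. It has $m_i$ zeros by Remark \ref{radial}.

For $\ell=1$, which has multiplicity $N$, it is $U'$. This function has no zero in the innermost nodal region and exactly one in each of the others. The last zero precedes $r$, because $r$ lies in the outermost region and $UU'<0$ at $r$. So there are $m_i-1$ zeros.

For $\ell\ge2$ we have $\rho^2f'(U)\le N(N+2)/4+o(1)<(\nu+\ell)^2$. By Hardy's inequality these modes do not contribute.
\end{proof}

\begin{proposition}\label{index}
Let $\iota$ and $\iota_0$ be the index and the nullity of $D^2\Psi(\xi)$, and let $u=u_{\xi_n,1}$. For large $n$,
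\[
m+N(m-k)+\iota\le\mo(u)\le\mo(u)+\dim\ker L_u\le m+N(m-k)+\iota+\iota_0 .
\]
\end{proposition}

\begin{proof}
Let $Q$ be the quadratic form of $L_u$. Let $X$ be the space of $\psi\in H^1_0(\Omega)$ that are harmonic in each $\mathcal B_i$. For $\psi\in X$, let $\gamma(\psi)$ be the vector of its jets at the $a_i$. Let $\Pi\psi$ be obtained by replacing $\psi$, in each $\mathcal B_i$, with the solution of $L_u\varphi=0$ that has the same boundary values. The decomposition
\[
H^1_0(\Omega)=H^1_0(\mathcal B_1)\oplus\dots\oplus H^1_0(\mathcal B_k)\oplus\Pi X
\]
is $Q$-orthogonal. On the first $k$ summands $Q$ is nondegenerate, and by Lemma \ref{innerindex} its total index there is $m+N(m-k)$.

Outside the balls, $f'(u)\to0$ uniformly. Hence Lemma \ref{inner} gives
\begin{equation}\label{Q}
Q(\Pi\psi)=(1+o(1))\int_\Omega|\nabla\psi|^2-\gamma(\psi)\cdot(M_r-B_1)^{-1}\gamma(\psi),
\end{equation}
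uniformly on $X$.

Extend $G^r_\zeta$ by zero, and put $\psi_\zeta=G_\zeta-G^r_\zeta$, with poles at the $a_i$. Then $\psi_\zeta\in X$, and $\int\nabla\psi_\zeta\cdot\nabla\psi=\zeta\cdot\gamma(\psi)$ for all $\psi\in X$. Moreover $\gamma(\psi_\zeta)=(M_r-M)\zeta$. So $X$ is the orthogonal sum of $\ker\gamma$ and $\{\psi_\zeta\}$.

On $\ker\gamma$, the main part of \eqref{Q} is the Dirichlet integral. On $\{\psi_\zeta\}$, in the variable $\gamma$, its matrix converges to
\[
(M_r-M)^{-1}-(M_r-B_1)^{-1}.
\]
Diagonalize the positive matrices $M_r-M$ and $M_r-B_1$ simultaneously. We see that this matrix has the same signature as $M-B_1$, hence as $D^2\Psi(\xi)$ by Lemma \ref{limit}(ii). The claim follows from the min-max principle.
\end{proof}

\section{Proof of the main theorems}\label{S8}

\begin{proof}[Proof of Theorem \ref{T3}]
Assertion (i) follows from Proposition \ref{structure}(iv) and \eqref{grad}. Assertions (ii) and (iii) follow from Propositions \ref{existence}, \ref{unique} and \ref{index}.
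\end{proof}

From now on $k=1$ and $\theta_1=1$, so that $\Psi=\frac12q^2\mathcal R(x)-\log|q|$. Its critical points are the pairs $(\pm\mathcal R(x_0)^{-1/2},x_0)$ with $\nabla\mathcal R(x_0)=0$. There
\begin{equation}\label{hess}
D^2\Psi=\diag\big(2\mathcal R(x_0),\ \tfrac12q^2D^2\mathcal R(x_0)\big).
\end{equation}
Solutions of type $(q,x_0)$ are $o(1)$-radial. They converge, after division by $A$, to $qG(\cdot,x_0)$ in $C^1$ up to $\partial\Omega$. So, by Proposition \ref{structure}(iv) and Hopf's lemma, their nodal set consists of $m_n-1$ nested hypersurfaces.

\begin{proof}[Proof of Theorem \ref{T1}]
Otherwise the conclusion fails along a sequence with $m_n\ep_n\to0$. This contradicts Theorem \ref{T3}(iii), since $\dim\ker D^2\Psi\le N$ by \eqref{hess}.
\end{proof}

To prove Theorem \ref{T2} we have to show that every almost radial solution is covered by Theorem \ref{T3}.

\begin{lemma}\label{classification}
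Let $u_n$ be $\delta_n$-radial solutions of \eqref{P} with $m_n\ge1$ nodal regions, where $\delta_n\to0$ and $m_n\ep_n\to0$. Then a subsequence is of type $\xi$, for some critical point $\xi$ of $\Psi$.
\end{lemma}

\begin{proof}
Let $a$ be the centre and $d=\dist(a,\partial\Omega)$. Replace $u$ by $d^\alpha u(a+d\,\cdot)$, and $\Omega$ by $\Omega_n=(\Omega-a)/d$.

The spheres that define the height $h$ of $u$ in $B_1$ lie in different nodal regions, so $h\le m$. If $h=0$, then everywhere
\[
|x|^2|u|^{p-1}\le(\Phi(0)/2)^{p_S-1}+o(1)<\nu^2,
\]
and Hardy's inequality gives $u=0$. So $h\ge1$, and $u$ is a tower in $B_1$.

Apply Lemma \ref{barrier} in $\Omega_n\cap\{t>T_h+L\}$, with $L$ large and $b_+=0$. It gives $|u|\le C\mu|x|^{2-N}$ there. The domains $\Omega_n$ converge to a bounded domain or to a half-space. By Proposition \ref{structure}(iii), $u/\mu$ converges to a nonzero multiple of the Green function of the limit domain with pole $0$, and the regular part of this function has zero gradient at $0$. This is false in a half-space. Hence $d$ stays away from $0$, and $a\to x_0\in\Omega$.

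Return to the original variables. Proposition \ref{structure}(iii) shows that $h\ep/\mu^2$ has a positive limit, because $H(x_0,x_0)>0$. So part (iv) applies with $A^2=\kappa h\ep$. It gives $u/A\to qG(\cdot,x_0)$, with $q^2\mathcal R(x_0)=1$ and $\nabla\mathcal R(x_0)=0$. As observed above, $u$ then has exactly $h$ nodal regions. Thus $h=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{hess}, $\Psi$ has finitely many critical points $(\pm q,x_0)$. They are nondegenerate and have index $\operatorname{ind}(x_0)$.

Arguing by contradiction with Lemma \ref{classification} and Theorem \ref{T3}(ii), we find $\delta>0$ with the following properties for $m(p_S-p)\le\delta$. For every $\delta$-radial solution $u$ with $m$ nodal regions, $u/A$ is close near $\partial\Omega$ to exactly one of the finitely many functions $\pm qG(\cdot,x_0)$. Two solutions associated with the same function coincide. Each of them is nondegenerate and satisfies \eqref{formula}.

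Conversely, by the existence part of Theorem \ref{T3}(ii), there is $\delta_0\le\delta$ such that each of these functions is associated with a $\delta$-radial solution with $m$ nodal regions whenever $m(p_S-p)\le\delta_0$.
\end{proof}

\end{document}
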